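\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\lie}{Lie}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\res}{Res}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbf P}
\newcommand{\oo}{\mathscr O}
\newcommand{\gm}{\mathbb G_m}
\newcommand{\cl}{\mathcal}
\newcommand{\wt}{\widetilde}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem*{thmX}{Theorem X}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{exam}[subsection]{Example}

\begin{document}
\title{Homogeneous fibrations and automorphisms of log canonical pairs}
\author{Claude}
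\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which translations of the Albanese variety lift to a projective log canonical pair with nef anti-log canonical divisor. For log canonical Calabi-Yau pairs, we also decide when the Albanese morphism splits after an \'etale cover, and we compute the connected automorphism group up to isogeny.
\end{abstract}

\section{Introduction}
Let $(X,\Delta)$ be a complex projective pair with Albanese morphism $f\colon X\to A$. Put $q=\dim A$, and let $F$ be the fibre over the origin. If the pair is klt and $K_X+\Delta\sim_\Q0$, then $f$ becomes a product after an \'etale base change, by work of Kawamata \cite{ka} and Ambro \cite{am}. Xu traced this splitting back to a group action. Recall that $f$ is a \emph{homogeneous fibration} if $f_*\oo_X=\oo_A$ and every translation of $A$ lifts to an automorphism of $X$.

\begin{thmX}\cite[Theorems 1.1 and 4.5]{xu}
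Suppose that $(X,\Delta)$ is klt and $K_X+\Delta\sim_\Q0$. Then

(1) $B=\aut^0(X,\Delta)$ is an abelian variety of dimension $q$.

(2) $f$ is a homogeneous fibration, and $A=B/\Gamma$ with $\Gamma$ finite.

(3) $B\times_AX\cong B\times F$ and $X\cong B\times^\Gamma F$.
\end{thmX}

The morphism $f$ is still homogeneous for klt pairs with $-(K_X+\Delta)$ nef. This was shown by Li and Xu \cite{lx} and by Zhang \cite{zh}, after work of Cao \cite{cao} and Wang \cite{wa}.

For log canonical (lc) pairs, all three parts of Theorem X fail already on ruled surfaces. Xu ends his paper by asking for an extension in which a semi-abelian variety acts and the splitting cover is smooth. No such statement holds unconditionally: Bernasconi, Filipazzi, Patakfalvi and Tsakanikas \cite{bfpt} proved that $f$ is locally stable, but that its general fibres need not be birational to each other. There are positive results under extra hypotheses. R\"osler \cite{ro} obtains birational isotriviality over an open set when a torus of the largest possible dimension acts, and Zhu \cite{zhu} splits the quasi-Albanese morphism when it is proper in codimension one.

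In this paper we find the exact obstruction, for all lc pairs. By a \emph{stratum} of $(X,\Delta)$ we mean an lc centre or $X$ itself. Assume that $-(K_X+\Delta)$ is nef, so that every stratum $W$ dominates $A$ by \cite{bfpt}. Fix an ample Cartier divisor $L$ on $X$, and define the \emph{slope}
$$
\mu(W)=\frac{f_*(L^{e+1}\cdot W)}{(e+1)\,(L^e\cdot W_a)}\in\pic(A)_\Q,\qquad e=\dim W-q,
$$
where $W_a$ is a general fibre of $W\to A$. For each minimal stratum $S$ put
$$
\delta_S=\mu(X)-\mu(S).
$$
For a set $\Sigma\subset\pic(A)_\Q$, let $K(\Sigma)$ be the largest abelian subvariety of $A$ whose translations fix every element of $\Sigma$.

\begin{thm}\label{result}
Let $(X,\Delta)$ be a projective lc pair over $\C$ with $-(K_X+\Delta)$ nef. Then

(1) $\aut^0(X,\Delta)$ and $\aut^0(X)$ have the same image in $A$, namely $A_0=K(\{\delta_S\})$. In particular, $f$ is a homogeneous fibration if and only if $\delta_S\equiv0$ for every minimal stratum $S$.

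\noindent Assume moreover that $K_X+\Delta\sim_\Q0$. Then

(2) If all $\delta_S\equiv0$, and they span a subspace of dimension $r$ in $\pic^0(A)_\Q$, then a semi-abelian variety $B\subset\aut^0(X,\Delta)$ of dimension $q+r$ maps onto $A$, and no closed subgroup of smaller dimension does. With $\Gamma=\ker(B\to A)$, we have
$$
B\times_A(X,\Delta)\cong B\times(F,\Delta_F),\qquad X\cong B\times^\Gamma F.
$$

(3) $(X,\Delta)\to A$ becomes a product after a finite \'etale base change if and only if $\delta_S=0$ in $\pic(A)_\Q$ for every $S$.
\end{thm}

A klt pair has the single stratum $X$, and $\delta_X=0$. So the theorem contains Theorem X and the homogeneity statement for complex klt pairs quoted above. Every abelian subvariety $A_0$ and every value of $r$ occur (Example \ref{bundles}).

Our second result is the lc form of Theorem X (1). A suitable dlt modification does not change $\aut^0(X,\Delta)$ (see \ref{dlt}), so it is enough to treat $\Q$-factorial dlt pairs. Write $\lfloor\Delta\rfloor=\sum D_i$. For a minimal stratum $S\subset D_i$ put
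$$
\nu_{S,i}=\frac{f_*\big(D_i\cdot(L-f^*\mu(S))^e\cdot S\big)}{L^e\cdot S_a}\in\pic(A)_\Q,\qquad e=\dim S-q.
$$
These classes measure the normal bundle of $S$ in the directions of $A$. Let $\Lambda$ be the $\Q$-vector space of \emph{balanced weights} $(w_{S,i})$. It is defined by explicit linear equations whose coefficients are intersection numbers on the $\PP^1$-links between minimal strata (Definition \ref{balanced}).

\begin{thm}\label{group}
Let $(X,\Delta)$ be a projective $\Q$-factorial dlt pair over $\C$ with $K_X+\Delta\sim_\Q0$. Let $T$ be the maximal torus of the semi-abelian variety $G=\aut^0(X,\Delta)$. Then

(1) $G/T\to A$ is an isogeny onto $A_0=K(\{\nu_{S,i}\})$.

(2) $\Hom(\gm,T)_\Q\cong\Lambda$. In particular, $\dim G=\dim A_0+\dim\Lambda$.

(3) The extension class $\Hom(T,\gm)_\Q\to\pic^0(G/T)_\Q$ of $G$ sends the coordinate $w_{S,i}$ to the pull-back of $\nu_{S,i}$.
\end{thm}

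The main step towards Theorem \ref{result} is that nefness of an $f$-ample divisor can be tested on the minimal strata (Theorem \ref{nef}). From there we pass to vector fields through numerically flat direct images, a strategy taken from \cite{cao} and \cite{pz}. The torus is constructed from logarithmic forms on a cyclic cover, in the spirit of \cite{ka,am,xu}. Deligne's weight spectral sequence moves the obstruction to strata of small dimension, where the Hodge-Riemann relations force it to vanish.

Section 2 collects known results and elementary facts on slopes. Section 3 proves the nefness criterion and lifts translations. Section 4 computes the torus. The two theorems are proved in Section 5, and Section 6 contains examples.

\section{Preliminaries}
\subsection{Notations}
The ground field is $\C$, and our terminology for pairs is that of \cite{km,ko}. Boundaries are effective $\Q$-divisors. A projective lc pair is \emph{anti-nef} if $-(K_X+\Delta)$ is nef, and \emph{Calabi-Yau} if $K_X+\Delta\sim_\Q0$. A \emph{fibration} is a projective morphism $g$ with $g_*\oo=\oo$.

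The Albanese morphism $f\colon X\to A$ of a normal projective variety is the universal morphism to an abelian variety. It identifies $\pic^0(A)$ with $\pic^0(X)$. If $X$ has rational singularities, it agrees with the Albanese map used in \cite{xu}.

The group $\aut^0(X,\Delta)$ is the identity component of the stabilizer of $\Supp\Delta$, and its Lie algebra is $H^0(X,T_X(-\log\lceil\Delta\rceil))$. It preserves each of the finitely many strata. For a Calabi-Yau pair it is a semi-abelian variety. See \cite[Lemmas 2.4 and 3.3]{xu}.

If a connected group fixes the class of a line bundle in $\pic(X)_\Q$, then it fixes its class in $\pic(X)$, because a morphism from a connected variety to the Picard scheme with torsion values is constant.

\subsection{Log canonical pairs}\label{dlt}
The strata of a dlt pair are the components of the intersections of components of $\lfloor\Delta\rfloor$. They are normal, and distinct components of one intersection are disjoint. Each stratum $W$ carries a dlt pair with $K_W+\Delta_W\sim_\Q(K_X+\Delta)|_W$, whose strata are the strata of $X$ contained in $W$ \cite[4.16, 4.19]{ko}.

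For a projective lc pair, take an $\aut^0(X,\Delta)$-equivariant log resolution, give the exceptional divisors coefficient one, and run the minimal model program with scaling over $X$. It ends with a crepant $\Q$-factorial dlt modification $(X',\Delta')$ \cite[Theorem 4.1]{fu2}. Every step is equivariant, since the group is connected. By Blanchard's lemma \cite[Proposition 4.2.1]{bsu}, $\aut^0(X',\Delta')=\aut^0(X,\Delta)$.

\begin{thm}\cite[Theorem 1.5]{bfpt}\label{stable}
The Albanese morphism of an anti-nef pair is a fibration and a locally stable family. In particular, it is flat, its fibres with their induced boundaries are semi-log canonical, and all strata and all components of $\Delta$ dominate the base.
\end{thm}

A surjection from $X$ to an abelian variety is the Albanese morphism followed by a translate of a surjective homomorphism. Its Stein factorization is therefore a fibration onto an abelian variety followed by an isogeny. This fibration is again locally stable, by \cite[Corollary 4.55]{ko2}, so Theorem \ref{stable} applies to it.

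We also need the vanishing and cone theorems of Ambro and Fujino.

\begin{thm}\cite[Theorems 11.1 and 1.1]{fu}\label{af}
(1) Let $(X,\Delta)$ be a projective lc pair, $Z$ a possibly empty union of lc centres, and $M$ a Cartier divisor with $M-K_X-\Delta$ ample. Then $H^j(X,\cl I_Z(M))=0$ for $j>0$.

(2) Let $(Y,\Theta)$ be a projective pair, not necessarily lc. Then $\overline{NE}(Y)$ is the sum of its $(K_Y+\Theta)$-nonnegative part, the closed cone generated by the curves in the non-lc locus, and rays spanned by rational curves.
\end{thm}

\subsection{Slopes}
Let $A$ be an abelian variety of dimension $q\geq1$. For $H$ very ample, an \emph{$H$-curve} is the intersection of $q-1$ general members of $|H|$, or $A$ itself if $q=1$.

Classes in $N^1(A)_\R$ are Hermitian forms, and the nef classes are the semi-positive ones. A class $\alpha$ is nef as soon as $\alpha\cdot H^{q-1}\geq0$ for all very ample $H$. Indeed, let $\lambda_j$ be its eigenvalues with respect to an ample class $H_0$. For $H=\alpha+tH_0$ we have $q\,\alpha\cdot H^{q-1}/H^q=\sum\lambda_j/(\lambda_j+t)$. If $\min\lambda_j<0$, this tends to $-\infty$ as $t$ decreases to $-\min\lambda_j$.

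The Lie algebra of $K(\Sigma)$ is the common kernel of the forms in $\Sigma$. Hence these classes are numerically pulled back from $A/K(\Sigma)$.

Let $g\colon W\to A$ be a surjection from a projective variety, of relative dimension $e$, and let $N$ be a $g$-ample $\Q$-Cartier divisor. Put
$$
\deg_NW=N^e\cdot W_a,\qquad\mu_N(W)=\frac{g_*(N^{e+1})}{(e+1)\deg_NW}.
$$
For a real class $N$, the same formula defines an element of $N^1(A)_\R$. We have
\begin{equation}\label{shift}
\mu_{mN}(W)=m\mu_N(W),\qquad\mu_{N+g^*\theta}(W)=\mu_N(W)+\theta.
\end{equation}
If $N$ is also nef, then $\mu_N(W)$ is nef, and $N+g^*\theta$ is ample for every ample $\theta$. For a torsion-free sheaf put $\mu(\cl V)=c_1(\cl V)/\rk\cl V$. If $N$ is Cartier, Riemann-Roch gives
\begin{equation}\label{limit}
\lim_{m\to\infty}\tfrac1m\,\mu\big(g_*\oo_W(mN)\big)=\mu_N(W)\quad\text{in }N^1(A)_\R.
\end{equation}

\begin{lem}\label{slope}
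Let $M$ be a $g$-ample Cartier divisor on $W$ with $\cl V=g_*\oo_W(M)\neq0$. Then

(1) For an $H$-curve $C$ and a rational number $t<\mu(\cl V)\cdot C$, the class $M-tW_a$ on $W_C=g^{-1}(C)$ is represented by an effective $\Q$-Cartier divisor.

(2) If $N=M-g^*\theta$ is nef, then so is $(e+1)\mu_N(W)-(\mu(\cl V)-\theta)$.
\end{lem}
\begin{proof}
(1) As $C$ is general, $W_C$ is integral, $\cl V$ is locally free along $C$, and $\cl V|_C$ injects into $g_*\oo_{W_C}(M)$. Let $\cl U\subset\cl V|_C$ be the maximal destabilizing subbundle. The map $\mathrm{Sym}^k\cl U\to g_*\oo_{W_C}(kM)$ is nonzero, because $W_C$ is integral. For $k$ large and divisible, $(\mathrm{Sym}^k\cl U)(-kt\,a)$ is semistable of large slope, hence globally generated. So $kM-ktW_a$ has a nonzero section.

(2) Intersecting the divisor of (1) with $N^e$ gives $(e+1)\mu_N(W)\cdot C+\theta\cdot C\geq t$. Let $t$ tend to $\mu(\cl V)\cdot C$, and vary $H$.
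\end{proof}

\subsection{Numerically flat bundles}
A vector bundle is \emph{numerically flat} if it is nef and $c_1\equiv0$. On an abelian variety, these are the successive extensions of line bundles in $\pic^0$ \cite[Theorem 1.18]{dps}. They are also the translation-invariant bundles, and the bundles defined by representations of the fundamental group \cite{ma,mo}. The next lemma is a case of Simpson's correspondence \cite{si} which has a short direct proof.

\begin{lem}\label{flat}
The numerically flat bundles on $A$ carry holomorphic connections which are compatible with tensor products and duals, and for which every morphism is horizontal.
\end{lem}
\begin{proof}
Choose commuting logarithms of the monodromy. The bundle becomes $(A\times E,\bar\partial+\eta)$, where $\eta$ is a constant $(0,1)$-form with values in commuting endomorphisms of a vector space $E$. Write $E=\bigoplus E_\lambda$ as the sum of the generalized eigenspaces of $\eta$, indexed by constant $(0,1)$-forms $\lambda$. Put $\nabla=d+\eta-\bar\lambda$ on $E_\lambda$. This flat connection is compatible with tensor products and duals.

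Expand a holomorphic section as a Fourier series $\sum\chi\,x_\chi$, and write $d\chi=(\beta-\bar\beta)\chi$ with $\beta$ of type $(0,1)$. Then $(\beta+\eta)x_\chi=0$, so $x_\chi\in E_{-\beta}$ and $\nabla(\chi\,x_\chi)=0$. Thus holomorphic sections are horizontal. Apply this to the bundles of homomorphisms. It shows in particular that $\nabla$ does not depend on the choices.
\end{proof}

\section{Nef divisors and translations}
In this section $(X,\Delta)$ is an anti-nef pair, and $f\colon X\to A$ is any fibration onto an abelian variety of dimension $q\geq1$. We fix a very ample divisor $H$ on $A$, and also write $H$ for its pull-backs.

\begin{thm}\label{nef}
Let $L$ be an $f$-ample Cartier divisor. Then

(1) $L-f^*\mu_L(S)$ is nef on $S$, for every minimal stratum $S$.

(2) For $\theta\in N^1(A)_\R$, the class $L-f^*\theta$ is nef on $X$ if and only if $\mu_L(S)-\theta$ is nef for every minimal stratum $S$.
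\end{thm}

The proof uses two lemmas.

\begin{lem}\label{positive}
Let $M$ be an $f$-ample Cartier divisor, and suppose that $M-f^*\theta$ is nef. Let $W$ be a stratum, and let $S\subsetneq W$ be a stratum or empty. Put $\cl J=\cl I_S/\cl I_W$ and $\cl F=f_*\cl J(M)$. Then $R^jf_*\cl J(M)=0$ for $j>0$, and $c_1(\cl F)-(\rk\cl F)\theta$ is nef. If $\theta=0$ and $\cl F$ is locally free, then $\cl F$ is nef.
\end{lem}
\begin{proof}
By Theorem \ref{af} (1), the twist of $\cl J$ by any ample line bundle has no higher cohomology. The same holds on finite \'etale covers of $X$. Twisting by $M+kH$ with $k\gg0$ gives the vanishing of the higher direct images.

Let $\theta'$ be a rational class with $\theta-\theta'$ ample. Take $k$ large and divisible, and a divisor $\Theta\equiv k^2\theta'$. Let $f_k\colon X_k\to A$ be the base change of $f$ by the multiplication map $[k]$. For $0\leq j\leq q$, the class $k^2(\theta-\theta')-jH$ is ample, so $M|_{X_k}-f_k^*(\Theta+jH)$ is ample. Hence
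$$
H^j\big(A,([k]^*\cl F)(-\Theta-jH)\big)=0\qquad(j>0).
$$
By Castelnuovo-Mumford regularity, $([k]^*\cl F)(-\Theta)$ is globally generated. Both remaining assertions follow on letting $\theta'$ tend to $\theta$.
\end{proof}

\begin{lem}\label{ample}
Let $W$ be a stratum. Let $N$ be an $f$-ample real class which is nef on $W$ and ample on every stratum properly contained in $W$. If $\mu_N(W)$ is ample, then $N|_W$ is ample.
\end{lem}
\begin{proof}
We use Viehweg's fibre product trick. On a dlt modification of $X$, choose a stratum $W'$ that is minimal among those mapping onto $W$. Then $(W',\Delta_{W'})$ is anti-nef, and each component of $\lfloor\Delta_{W'}\rfloor$ maps to a stratum properly contained in $W$. Let $W''$ and $A'$ be the Stein factorizations of $W'\to W$ and $W'\to A$. Then $A'\to A$ is an isogeny, and there is a fibration $g\colon W''\to A'$, say of relative dimension $e$. The class $g_*(N^{e+1})$ is ample, since its push-forward to $A$ is ample.

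Let $Y'$ and $Y''$ be the $q$-th fibre powers of $W'$ and $W''$ over $A'$, with projections $p_i$. The scheme $Y'$ is flat over $A'$ with integral generic fibre, so it is integral. It maps onto $Y''$, which is therefore irreducible of dimension $q(e+1)$. As $Y''$ is also generically reduced, its cycle is the pull-back of the small diagonal of $A'^q$. We give $Y''$ the reduced structure. The nef class $N_q=\sum p_i^*N$ is big on $Y''$, because
$$
N_q^{q(e+1)}\cdot Y''\ \geq\ \Big(\prod_ip_i^*N^{e+1}\Big)\cdot Y''=\big(g_*(N^{e+1})\big)^q>0.
$$
Write $N_q\equiv P+E$ on $Y''$, with $P$ an ample real class and $E$ an effective $\Q$-Cartier divisor.

Now $Y'$ is a fibre of the fibration $W'^q\to A'^q/A'$, where $A'$ is embedded diagonally, and $W'^q$ with the product boundary is anti-nef. By Theorem \ref{stable} and adjunction, the normalization $Y$ of $Y'$ carries an anti-nef pair $(Y,\Delta_Y)$. By the same theorem, all its lc centres dominate $A'$. A general fibre of $(Y,\Delta_Y)\to A'$ is the $q$-th power of a general fibre of $(W',\Delta_{W'})$. Hence $(Y,\Delta_Y)$ is klt outside
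$$
Z=\bigcup_ip_i^{-1}\lfloor\Delta_{W'}\rfloor.
$$
For small rational $\eta>0$, the non-lc locus of $(Y,\Delta_Y+\eta E)$ lies in $Z$.

Choose $\epsilon>0$ so that $P-\epsilon H$ is ample and $N-\epsilon H$ is nef on all strata properly contained in $W$. We check that $N_q-\epsilon H$ is nonnegative on the three summands of Theorem \ref{af} (2). It is nef on $Z$, by the choice of $\epsilon$ and the nefness of $N|_W$. It is nonnegative on rational curves, since $H$ is trivial on them. Finally, if $(K_Y+\Delta_Y+\eta E)\cdot z\geq0$ for some $z\in\overline{NE}(Y)$, then $E\cdot z\geq0$, and so
$$
(N_q-\epsilon H)\cdot z=(P-\epsilon H)\cdot z+E\cdot z\geq0.
$$
Thus $N_q-\epsilon H$ is nef on $Y$, hence on $Y''$. Restricting to the diagonal, we find that $qN-\epsilon H$ is nef on $W$. It is also $f$-ample, so $N|_W$ is ample.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nef}]
(1) Let $t\geq0$ be minimal such that $N=L-f^*\mu_L(S)+tH$ is nef on $S$. By \eqref{shift}, $\mu_N(S)=tH$. If $t>0$, then $N|_S$ is ample by Lemma \ref{ample}, contrary to the choice of $t$.

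(2) Necessity follows from \eqref{shift}. For sufficiency, let $t\geq0$ be minimal such that $N=L-f^*\theta_t$ is nef, where $\theta_t=\theta-tH$. Suppose that $t>0$. Then $\mu_N(S)$ is ample for every minimal stratum $S$.

Let $W$ be any other stratum, and choose a minimal stratum $S\subset W$. Put $\cl V_m^W=f_*\oo_W(mL)$, and likewise for $S$. By \eqref{limit}, the class $c_1(\cl V_m^S)-m(\rk\cl V_m^S)\theta_t$ is ample for $m\gg0$. By Lemma \ref{positive}, the map $\cl V_m^W\to\cl V_m^S$ is surjective, and the corresponding class of its kernel is nef. Hence $\mu(\cl V_m^W)-m\theta_t$ is ample. By Lemma \ref{slope} (2), so is $\mu_N(W)$.

Lemma \ref{ample} and induction on the dimension now show that $N$ is ample on every stratum, including $X$. This contradicts the choice of $t$.
\end{proof}

\begin{prop}\label{lift}
Let $N$ be a nef and $f$-ample $\Q$-Cartier divisor with $\mu_N(X)\equiv0$. Then every vector field on $A$ lifts to a vector field on $X$ which is tangent to $\Delta$ and whose flow fixes the class of $N$ in $\pic(X)_\Q$.
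\end{prop}
\begin{proof}
We may assume that $N$ is Cartier and $f$-very ample. By flatness and Lemma \ref{positive}, the sheaves $\cl V_m=f_*\oo_X(mN)$ with $m\geq1$ are nef vector bundles, and their formation commutes with base change. By Lemma \ref{slope} (2), $-c_1(\cl V_m)$ is nef, so $\cl V_m$ is numerically flat. By Lemma \ref{flat}, the multiplication maps of $\bigoplus_{m\geq0}\cl V_m$ are horizontal. For a vector field $\xi$ on $A$, the operator $\nabla_\xi$ is thus a graded derivation of this algebra. It defines a vector field on $X$ lifting $\xi$, together with a lift to $\oo_X(N)$.

It remains to prove tangency to each component $R$ of $\Delta$. Let $d=\dim X-q$, and let $C$ be an $H$-curve. Since $\deg\cl V_m|_C=0$, we have $\chi(X_C,mN)=(\rk\cl V_m)\chi(\oo_C)$. Comparing the coefficients of $m^d$ by Riemann-Roch on the normal variety $X_C$, we get $K_{X_C/C}\cdot N^d=0$. That is, $K_X\cdot N^d\cdot H^{q-1}=0$. Since $-(K_X+\Delta)$ is nef, it follows that $R\cdot N^d\cdot H^{q-1}=0$. So the nef class $\mu_N(R)$ is numerically trivial.

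Take $m\gg0$. Then $\cl Q=f_*\oo_R(mN)$ is a torsion-free quotient of $\cl V_m$, say of rank $s$, and the kernel $\cl K$ generates $\cl I_R(mN)$. The class $c_1(\cl Q)$ is nef because $\cl V_m$ is nef, and $-c_1(\cl Q)$ is nef by Lemma \ref{slope} (2). Hence $\det\cl Q$ is numerically flat, and the natural map
$$
\cl V_m\to\mathscr Hom\big(\textstyle\bigwedge^{s-1}\cl V_m,\det\cl Q\big)
$$
is horizontal. Where $\cl Q$ is locally free, its kernel is $\cl K$. Therefore $\nabla_\xi$ preserves $\cl K$ there, and our vector field is tangent to $R$.
\end{proof}

\section{Group actions by tori}
In this section $(X,\Delta)$ is a Calabi-Yau pair of dimension $n$, and $T$ is the maximal torus of $G=\aut^0(X,\Delta)$. Let $m>0$ be minimal with $m(K_X+\Delta)\sim0$, and let $\omega$ be a rational $m$-canonical form with divisor $-m\Delta$. We begin with a standard observation.

\begin{lem}\label{places}
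A nontrivial action of $\gm$ on $(X,\Delta)$ determines two distinct lc places. Their centres are fixed pointwise, and contain the two limit points of a general orbit. Moreover, $T$ fixes every minimal stratum pointwise.
\end{lem}
\begin{proof}
We may assume that the action is faithful. Then $X$ is equivariantly birational to a product $Y\times\gm$. The form $\omega$ is an eigenvector, so $\omega=z^a(dz/z)^m\otimes\beta$, with $\beta$ a rational $m$-canonical form on $Y$. The divisors $z=0$ and $z=\infty$ have log discrepancies $a/m$ and $-a/m$. So $a=0$ and both are lc places. Their centres are the closures of the sets of limits of general orbits.

In particular, $\gm$ acts trivially on a klt Calabi-Yau pair. A minimal stratum of $X$ is the image of a minimal stratum of an equivariant dlt modification, and the latter carries a $T$-invariant klt Calabi-Yau pair. This gives the last assertion.
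\end{proof}

For the rest of the section, $(X,\Delta)$ is $\Q$-factorial and dlt, $\lfloor\Delta\rfloor=\sum D_i$, and $L$ is ample. We write $\omega_W$ for the residue of $\omega$ on a stratum $W$.

All minimal strata have the same dimension $c$ \cite[Theorem 4.40]{ko}. Call a stratum of dimension $c+1$ an \emph{edge}. By \cite[Proposition 4.37]{ko}, an edge $W$ contains either one minimal stratum or two, and in the second case it is crepant birational to a standard $\PP^1$-link. We then call $W$ a \emph{link}, and the two minimal strata $S,S'$ its \emph{ends}. Thus there is a birational map
\begin{equation}\label{link}
\phi\colon S\times\PP^1\dashrightarrow W,\qquad\phi^*\omega_W=\pm(dz/z)^m\otimes\omega_S,
\end{equation}
which identifies $S\times0$ with $S$ and maps $S\times\infty$ birationally to $S'$. Let $\ell_W$ be the image of a general curve $s\times\PP^1$.

\begin{defn}\label{balanced}
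Consider families $w=(w_{S,i})$ of rational numbers, where $S$ runs over the minimal strata and $w_{S,i}=0$ if $S\not\subset D_i$. For an edge $W\supset S$, there is a unique $i$ with $S\subset D_i$ and $W\not\subset D_i$, and we put $w_{S,W}=w_{S,i}$. We say that $w$ is \emph{balanced} if there are rational numbers $h_S$ such that

(B1) $w_{S,W}=0$ whenever the edge $W$ is not a link;

(B2) $w_{S,i}-w_{S',i}=w_{S,W}\,(D_i\cdot\ell_W)$ for all $i$;

(B3) $h_S-h_{S'}=w_{S,W}\,(L\cdot\ell_W)$.

\noindent Here (B2) and (B3) are required for every link $W$ and both orderings $S,S'$ of its ends. The balanced families form a vector space $\Lambda$, which is zero for klt pairs.
\end{defn}

For a one-parameter subgroup $\lambda$ of $T$, let $w_{S,i}(\lambda)$ be its weight along $S$ on the naturally linearized $\Q$-line bundle $\oo_X(D_i)$. If $S\subset D_i$, this is the weight on the normal line to $D_i$ at a general point of $S$.

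\begin{thm}\label{torus}
The map $\lambda\mapsto(w_{S,i}(\lambda))$ is an isomorphism $\Hom(\gm,T)_\Q\to\Lambda$.
\end{thm}

The klt case follows from Lemma \ref{places}, so we assume $k=n-c\geq1$. Let $X^0$ be the open set where $X$ is smooth and $\Delta$ is a reduced simple normal crossing (snc) divisor. It meets every stratum. Let $X^\sharp\to X$ be the normalized cyclic cover on which $\omega=\Omega^{\otimes m}$ for a rational $n$-form $\Omega$. It is \'etale over $X^0$. By \cite{sz}, a sequence of blow-ups with centres over $X\setminus X^0$ gives a resolution $\wt X\to X^\sharp$ on which $\mathrm{div}\,\Omega$ has snc support. So there is an ample $\Q$-divisor $\wt L$ on $\wt X$ which differs from the pull-back of $L$ by a divisor lying over $X\setminus X^0$.

For a stratum $W$, let $\wt W\subset\wt X$ be the closure of the preimage of $W\cap X^0$. Put $\wt D=\sum\wt D_i$. For a divisor $E$ over $\wt X$, the number $1+\mathrm{ord}_E\Omega$ is a positive multiple of the log discrepancy of the induced divisor over $(X,\Delta)$; see the proof of \cite[Proposition 5.20]{km}. It is therefore positive unless the centre of $E$ on $X$ is an lc centre. It follows that $\Omega$ has simple poles along $\wt D$ and no other poles, and that every stratum of $\wt D$ meets the preimage of $X^0$. Thus the strata of $\wt D$ are the components of the smooth, possibly disconnected, varieties $\wt W$. We write $\Omega_W$ for the residue of $\Omega$ on $\wt W$.

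\begin{lem}\label{regular}
Let $v$ be a rational vector field on $\wt X$ such that the contraction $\iota_v\Omega$ is a section of $\Omega_{\wt X}^{n-1}(\log\wt D)$. Then the Galois average of $v$ lies in $\lie G$. This does not require $\Q$-factoriality.
\end{lem}
\begin{proof}
It suffices to work at the codimension one points of $X^\sharp$. The Galois group multiplies $\Omega$ by roots of unity, so we may assume that $v$ is invariant. Let $x,y_1,\dots,y_{n-1}$ be coordinates at a general point of a prime divisor $(x=0)$ of $X$, and let $b$ be its coefficient in $\Delta$. If $b=0$ or $b=1$, the cover is \'etale there and the assertion is clear.

If $0<b<1$, write $v=g_0x\partial_x+\sum g_j\partial_{y_j}$. Up to a unit, $\Omega=x^{1-b}\frac{dx}x\wedge dy_1\wedge\dots\wedge dy_{n-1}$. The forms $dx/x$ and $dy_j$ are a basis of the logarithmic one-forms on the cover, so $\mathrm{ord}_x(g_j)+1-b\geq0$ for all $j\geq0$. As $\mathrm{ord}_x(g_j)$ is an integer, all $g_j$ are regular.
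\end{proof}

\begin{lem}\label{links}
Let $W$ be a link, with $\phi$ as in \eqref{link}. Then

(1) $\iota_{z\partial_z}\Omega_W$ is holomorphic on $\wt W$, and $z\mapsto tz$ is an action of $\gm$ on $(W,\Delta_W)$.

(2) For some dense open $S^0\subset S$, the map $\phi$ is an open immersion of $S^0\times\PP^1$ into $W\cap X^0$.
\end{lem}
\begin{proof}
(1) By \eqref{link}, $\wt W$ is birational to $\wt S\times\PP^1$, and $\iota_{z\partial_z}\Omega_W$ is the pull-back of the holomorphic form $\pm\Omega_S$. It is holomorphic on $\wt W$ by birational invariance. By Lemma \ref{regular} for $(W,\Delta_W)$, the field $z\partial_z$ is regular on $W$ and tangent to $\Delta_W$. Its flow is $z\mapsto e^tz$.

(2) The largest open set on which $\phi$ is an open immersion is $\gm$-stable by (1), and it meets $S\times0$ and $S\times\infty$. So it contains some $S^0\times\PP^1$. After shrinking $S^0$, the boundary $\Delta_W$ restricts to $S^0\times\{0,\infty\}$. A subset of codimension two in $S^0\times\PP^1$ does not dominate $S^0$. It therefore suffices to show that $X^0$ contains a general point $x$ of any prime divisor of $W$ not contained in $\Supp\Delta_W$. The argument is modelled on that of \cite[Section 4]{nxy} for one-dimensional strata.

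Let $\tau\colon X_1\to X$ be a finite normal cover of a neighbourhood of the generic point of this divisor, \'etale in codimension one, on which all $D_j\supset W$ become Cartier. It is \'etale over the smooth locus, so $(X_1,\tau^*\Delta)$ is dlt and $X_1$ is Cohen-Macaulay. The scheme $W_1=\bigcap_{D_j\supset W}\tau^*D_j$ is Cohen-Macaulay and generically reduced. Hence it is a disjoint union of strata, so it is normal, and smooth over $x$. Consequently $X_1$ is smooth and these $\tau^*D_j$ cross normally over $x$.

The map $(W_1,\Delta_{W_1})\to(W,\Delta_W)$ is crepant, and $\Delta_{W_1}\geq0$. Since $\Delta_W=0$ near $x$, this map is \'etale over $x$, and $\Delta_{W_1}=0$ there. In particular, no further component of $\tau^*\Delta$ meets $\tau^{-1}(x)$. As $\tau$ is \'etale over the generic point of $W$, the fibre $\tau^{-1}(x)$ has $\deg\tau$ points. So $\tau$ is \'etale over $x$, and $x\in X^0$.
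\end{proof}

By (2), $\wt W$ contains $\wt S^0\times\PP^1$ as a dense open set. On the fibres $\PP^1$, the divisors $\wt D_i$ and $\wt L$ have degrees $D_i\cdot\ell_W$ and $L\cdot\ell_W$. Holomorphic $c$-forms $\alpha,\beta$ on $\wt W$ are pulled back from $\wt S$. So Fubini's theorem gives, for $M=L$ or $M=D_i$,
\begin{equation}\label{fubini}
\int_{\wt W}c_1(\wt M)\wedge\alpha\wedge\bar\beta=(M\cdot\ell_W)\int_{\wt S}\alpha\wedge\bar\beta.
\end{equation}

\begin{proof}[Proof of Theorem \ref{torus}]
\emph{Step 1. The map is injective with values in $\Lambda$.} A torus acting faithfully on a variety acts faithfully on the tangent space at a fixed point. Taking a general point of a minimal stratum gives injectivity.

An edge that is not a link has only one lc place, so $T$ acts trivially on it by Lemma \ref{places}. This gives (B1). On a link $W$, the actions $\lambda(t)$ and $z\mapsto t^{w_{S,W}(\lambda)}z$ commute, because $\aut^0(W,\Delta_W)$ is semi-abelian. They agree on the tangent space at a general point of $S$, so they are equal. The weights of a linearized line bundle at the two ends of $\ell_W$ thus differ by $w_{S,W}(\lambda)$ times its degree. This gives (B2). It also gives (B3), with $h_S$ the weight along $S$ of a linearization of $L$.

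\emph{Step 2. The obstruction classes.} Fix $w\in\Lambda$. Put $v_W=w_{S,W}\,z\partial_z$ on a link and $v_W=0$ on any other edge. By (B3), $w_{S',W}=-w_{S,W}$, so the choice of the end does not matter. The form $\eta_W=\iota_{v_W}\Omega_W$ is a holomorphic $c$-form on $\wt W$, by Lemma \ref{links}.

By the residue isomorphism, $(\eta_W)$ is a section of the piece $\mathrm{Gr}_{k-1}$ of the weight filtration of $\Omega_{\wt X}^{n-1}(\log\wt D)$. The spectral sequence of this filtered sheaf degenerates at $E_2$ \cite[Corollaire 3.2.13]{de}. So $(\eta_W)$ lifts to a global logarithmic form, provided that it is killed by
$$
d_1\colon\bigoplus_{\dim W=c+1}H^0(\wt W,\Omega^c)\longrightarrow\bigoplus_{\dim V=c+2}H^1(\wt V,\Omega^{c+1}).
$$
If $k=1$ there is nothing to check. Otherwise fix a stratum $V$ of dimension $c+2$. For the edges $W\subset V$, choose the signs of the residues so that $\Omega_W=\res_{\wt W}\Omega_V$. With these signs, the $V$-component of $d_1(\eta_W)$ is a nonzero constant multiple of the sum of Gysin images
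$$
\gamma=\sum_{W\subset V}(\wt W\hookrightarrow\wt V)_*\,\eta_W\in H^{c+1,1}(\wt V).
$$
We show that $\gamma=0$. Put $\Omega_{S,W}=\res_{\wt S}\Omega_W$. A minimal stratum $S\subset V$ lies on exactly two edges $W,W^*$ of $V$, and
\begin{equation}\label{signs}
\Omega_{S,W^*}=-\Omega_{S,W},\qquad\eta_W|_{\wt S}=w_{S,W}\,\Omega_{S,W}.
\end{equation}
If $W$ is not a link, the second equality is (B1).

\emph{Step 3. The class $\gamma$ is primitive for $\wt L$.} Let $\beta$ be a holomorphic $c$-form on $\wt V$, and put $I(S,W)=\int_{\wt S}\Omega_{S,W}\wedge\bar\beta$. The residue theorem on $\wt W$ gives $\sum_{S\subset W}I(S,W)=0$. We claim that
$$
\int_{\wt W}c_1(\wt L)\wedge\eta_W\wedge\bar\beta=\sum_{S\subset W}h_S\,I(S,W).
$$
For a link, both sides equal $(h_S-h_{S'})I(S,W)$, by \eqref{fubini} and (B3). For any other edge both sides vanish. Summing over $W$ and using $I(S,W^*)=-I(S,W)$, we obtain $\int_{\wt V}c_1(\wt L)\wedge\gamma\wedge\bar\beta=0$. By duality, $c_1(\wt L)\wedge\gamma=0$.

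\emph{Step 4. We have $\int_{\wt V}\gamma\wedge\bar\gamma=0$.} This integral is the sum over the links $W\subset V$ of $\int_{\wt W}\gamma\wedge\bar\eta_W$. Fix such a link, with ends $S,S'$. Let $j$ be the index with $W\subset D_j$ and $V\not\subset D_j$. Put $\psi=\iota_{z\partial_z}\Omega_W$, so that $\eta_W=w_{S,W}\psi$. The form $\psi$ restricts to $\Omega_{S,W}$ on $\wt S$ and to $-\Omega_{S',W}$ on $\wt S'$. By \eqref{signs}, the forms $\eta_{W^*}$ of the adjacent edges restrict to $-w_{S,j}\psi$ on $\wt S$ and to $w_{S',j}\psi$ on $\wt S'$.

The class $\gamma|_{\wt W}$ is the sum of $c_1(\wt D_j)\wedge\eta_W$ and the Gysin images of these two restrictions. Since $\int_{\wt S}\psi\wedge\bar\psi=\int_{\wt S'}\psi\wedge\bar\psi$, formula \eqref{fubini} gives
$$
\int_{\wt W}\gamma\wedge\bar\eta_W=w_{S,W}\Big(w_{S,W}(D_j\cdot\ell_W)-w_{S,j}+w_{S',j}\Big)\int_{\wt S}\psi\wedge\bar\psi.
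$$
This vanishes by (B2).

\emph{Step 5. Conclusion.} The class $\gamma$ is primitive, of pure type and of middle degree. So $\gamma=0$, by Step 4 and the Hodge-Riemann relations. Hence there is $\eta\in H^0(\wt X,\Omega^{n-1}_{\wt X}(\log\wt D))$ with residue $\eta_W$ on every edge.

Define a rational vector field $v$ by $\iota_v\Omega=(-1)^{k-1}\eta$. Over $X^0$ it is logarithmic, and taking residues shows that it restricts to $v_W$ on every edge. Its Galois average has the same restrictions, and lies in $\lie G$ by Lemma \ref{regular}. This average vanishes on the minimal strata. Point stabilizers of a faithful action are affine \cite[Chapter 2]{bsu}, so it lies in $\lie T$. Its weights are the numbers $w_{S,i}$. The injective map of Step 1 is therefore surjective after tensoring with $\C$, hence bijective.
\end{proof}

\section{Proof of the main results}
From now on $(X,\Delta)$ is anti-nef, $f\colon X\to A$ is its Albanese morphism, $L$ is ample and $\mu=\mu_L$. If $q=0$, then only Theorem \ref{group} (2) has content, and it is Theorem \ref{torus}. So we assume $q\geq1$. Put
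$$
d=\dim X-q,\qquad N=L-f^*\mu(X).
$$
Then $\mu_N(X)=0$ and $\mu_N(S)=-\delta_S$.

The class of $N$ in $\pic(X)_\Q$ is fixed by $\aut^0(X)$. Indeed, let $\sigma\in\aut^0(X)$ induce the translation $t_a$. Then $\sigma^*N=N+f^*P$ with $P\in\pic^0(A)_\Q$, and \eqref{shift} gives $P=\mu_{\sigma^*N}(X)=t_a^*\mu_N(X)=0$.

\begin{thm}\label{main}
Let $A_1\subset A$ be an abelian subvariety, with quotient map $p\colon A\to A/A_1$. The following are equivalent.

(a) $A_1$ lies in the image of $\aut^0(X,\Delta)$.

(b) $A_1$ lies in the image of $\aut^0(X)$.

(c) $A_1\subset K(\{\delta_S\})$.

(d) $N+f^*p^*H$ is nef for some ample divisor $H$ on $A/A_1$.

\noindent If $(X,\Delta)$ is $\Q$-factorial and dlt, they are also equivalent to

(e) $A_1\subset K(\{\nu_{S,i}\})$.
\end{thm}
\begin{proof}
We may assume $A_1\neq0$. Let $u\colon A\to A'$ be the quotient by an abelian subvariety complementary to $A_1$, so that $A_1\to A'$ is an isogeny. Put $g=uf$ and $N'=N+f^*p^*H$. Since $(p,u)$ is an isogeny, $N'$ is $g$-ample once $H$ is sufficiently ample. Enlarging $H$ preserves (d).

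Clearly (a) implies (b). It also implies (c), because $\aut^0(X,\Delta)$ fixes $N$ and $S$, hence $\mu_N(S)$.

(b) $\Rightarrow$ (d). The identity component of the preimage of $A_1$ in $\aut^0(X)$ fixes $N'$ and acts transitively on $A'$. So $g_*\oo_X(mN')$ is translation-invariant for divisible $m$, hence a nef vector bundle. For large $m$ it generates $\oo_X(mN')$, so $N'$ is nef.

(c) $\Rightarrow$ (d). Each $\delta_S$ is numerically a pull-back by $p$. Choose $H$ with all $p^*H-\delta_S$ nef, and apply Theorem \ref{nef} (2) to $\theta=\mu(X)-p^*H$.

(d) $\Rightarrow$ (a). The slope of $X$ over $A$ with respect to $N'$ is $p^*H$. We claim that its slope over $A'$ is numerically trivial. If not, $N'$ is big on $g^{-1}(C)$ for a general complete intersection curve $C\subset A'$. Choose an irreducible curve $C_1\subset A_1$ over $C$. Its translates by $\ker u$ cover $u^{-1}(C)$. So $N'$ is big on a component of $f^{-1}(C_1+a)$, for general $a\in\ker u$. As $f$ is flat and $N'$ is nef, this gives $f_*(N'^{\,d+1})\cdot C_1>0$. But $p^*H\cdot C_1=0$, which proves the claim.

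By Proposition \ref{lift}, every vector field on $A'$ lifts to an element of $\lie\aut^0(X,\Delta)$ whose flow fixes $N'$. The induced translations of $A$ fix the slope $p^*H$, so they lie in $A_1$. Since $\lie A_1\cong\lie A'$, they exhaust $A_1$.

(a) $\Rightarrow$ (e). The group $\aut^0(X,\Delta)$ fixes $S$, $D_i$ and the class $L-f^*\mu(S)=N+f^*\delta_S$. Hence it fixes $\nu_{S,i}$.

(e) $\Rightarrow$ (d). Choose $H$ with all $\nu_{S,i}+p^*H$ nef. Fix $S$, and number the $D_i$ so that $S\subset D_1\cap\dots\cap D_k$, where $k=\mathrm{codim}\,S$. Let $W_j$ be the component of $D_1\cap\dots\cap D_j$ containing $S$, with $W_0=X$. Then $W_j$ is a $\Q$-Cartier divisor on $W_{j-1}$, and it agrees with $D_j|_{W_{j-1}}$ in a neighbourhood of $W_j$.

Let $H'$ be very ample on $A$, let $t<\mu(X)\cdot H'^{\,q-1}$ be rational, and let $C$ be an $H'$-curve. By \eqref{limit} and Lemma \ref{slope} (1), there is an effective $\Q$-Cartier divisor $E_0\equiv L-tX_a$ on $X_C$. By Bertini's theorem, the $W_{j,C}$ are normal varieties. Inductively, let $a_j\geq0$ be the multiplicity of $E_{j-1}$ along $W_{j,C}$, and put $E_j=(E_{j-1}-a_jW_{j,C})|_{W_{j,C}}$. Then $E_j$ is effective, and
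$$
E_j\equiv\Big(L-tX_a-\sum_{i\leq j}a_iD_i\Big)\Big|_{W_{j,C}}.
$$
Taking degrees on a general fibre gives
$$
a_j\,\big(L^{d-j}\cdot W_{j,a}\big)\leq\Big(L-\sum_{i<j}a_iD_i\Big)\cdot L^{d-j}\cdot W_{j-1,a}.
$$
So $\sum a_j\leq b$ for an integer $b$ independent of $S$, $H'$, $t$ and $E_0$.

By Theorem \ref{nef} (1), $L-f^*\mu(S)$ is nef on $S$. Intersecting $E_k$ with its $(d-k)$-th power, we find
$$
t\leq\mu(S)\cdot C-\sum_ja_j\,\nu_{S,j}\cdot C\leq\big(\mu(S)+b\,p^*H\big)\cdot C.
$$
Letting $t$ and $H'$ vary, we see that $b\,p^*H-\delta_S$ is nef for all $S$. By Theorem \ref{nef} (2), $N+b\,f^*p^*H$ is nef.
\end{proof}

To compute extension classes we use the following formula. Let a connected algebraic group $B$ act on a projective variety $W$, and let $g\colon W\to A$ be a surjection of relative dimension $e$, equivariant for a homomorphism $\pi\colon B\to A$. If $M\in\pic(W)_\Q$ is $B$-invariant, then by the seesaw principle its pull-back under the action map is $p_1^*M^B+p_2^*M$. Here $M^B\in\pic(B)_\Q$ is the pull-back of $M$ by any orbit map.

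\begin{lem}\label{orbit}
Let $M$ and $P$ be $B$-invariant classes, with $P$ $g$-ample. Then
$$
\pi^*g_*(M\cdot P^e)=(P^e\cdot W_a)\,M^B+e\,(M\cdot P^{e-1}\cdot W_a)\,P^B.
$$
In particular, $\pi^*\mu_P(W)=P^B$.
\end{lem}
\begin{proof}
The action maps $B\times W\to W$ and $B\times A\to A$ are flat, and form a cartesian square with $g$ and $1\times g$. So $g_*(M\cdot P^e)$ pulls back to
$$
(1\times g)_*\big((p_1^*M^B+p_2^*M)\cdot(p_1^*P^B+p_2^*P)^e\big).
$$
The terms with two or more factors from $B$ vanish for reasons of dimension. Restrict the remaining terms to $B\times\{0\}$.
\end{proof}

Now let $(X,\Delta)$ be Calabi-Yau, with $G$ and $T$ as in Section 4, and put $\bar G=G/T$. The identity component of $\ker(G\to A)$ fixes the ample class $L=N+f^*\mu(X)$. It is therefore linear, and equals $T$. By Theorem \ref{main}, the induced map $\pi\colon\bar G\to A$ is an isogeny onto $A_0=K(\{\delta_S\})$. The extension $G$ of $\bar G$ by $T$ is classified by
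$$
\varepsilon\colon\Hom(T,\gm)\to\pic^0(\bar G),\qquad\chi\mapsto G\times^T\C_\chi.
$$
By Lemma \ref{places}, $\bar G$ acts on each minimal stratum.

\begin{prop}\label{extension}
The image of $\varepsilon_\Q$ is spanned by the classes $\pi^*\delta_S$.
\end{prop}
\begin{proof}
Apply Lemma \ref{orbit} to the actions of $G$ on $X$ and on $S$. Both $\mu_N(X)$ and $\mu_N(S)$ pull back to $N^G$, so $\pi^*\delta_S$ maps to zero in $\pic(G)_\Q$. Since $G\to\bar G$ is a $T$-torsor, the kernel of $\pic(\bar G)\to\pic(G)$ is the image of $\varepsilon$. This gives one inclusion.

For the other, choose $l>0$ with $lN$ Cartier. Let $\widehat G$ be the group of lifts of elements of $G$ to $\oo_X(lN)$. It is a central extension of $G$ by $\gm$. The preimage $\widehat T$ of $T$ is a torus, and it acts on $\oo_X(lN)|_S$ by a character $\chi_S$. The pull-back of $\oo_X(lN)$ by an orbit map $\bar G\to S$ is $\widehat G\times^{\widehat T}\C_{\chi_S}$. By Lemma \ref{orbit}, its class is $-l\pi^*\delta_S$. The differences $\chi_S-\chi_{S'}$ are characters of $T$, and we get
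$$
\varepsilon(\chi_S-\chi_{S'})=l\,\pi^*(\delta_{S'}-\delta_S).
$$

It remains to see that these differences span $\Hom(T,\gm)_\Q$. Let $\lambda$ be a nontrivial one-parameter subgroup of $T$, lifted to $\widehat T$. A general orbit closure lies in a fibre of $f$, so $N$ has positive degree on it. The weights of $\lambda$ on $\oo_X(lN)$ at its two limit points are therefore different. By Lemma \ref{places}, these points lie on lc centres fixed pointwise by $\lambda$. If $S$ and $S'$ are minimal strata in these centres, then $\langle\chi_S-\chi_{S'},\lambda\rangle\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{result}]
(1) The description of the images is Theorem \ref{main}. The group scheme $\aut(X)$ has countably many components. So all translations lift if and only if $\aut^0(X)\to A$ is surjective.

(2) Here $\bar G\to A$ is an isogeny, and $\varepsilon$ has rank $r$ by Proposition \ref{extension}. A closed subgroup $T'\subset T$ has the form $B\cap T$, for a closed subgroup $B\subset G$ mapping onto $\bar G$, if and only if the extension $G/T'$ splits. This means that $\varepsilon$ vanishes on the characters of $T/T'$. The least dimension of such a $T'$ is $r$. Let $B$ be the identity component of a corresponding subgroup.

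The map $B\times F\to B\times_AX$, $(b,x)\mapsto(b,bx)$, has inverse $(b,y)\mapsto(b,b^{-1}y)$ and respects the boundaries. Dividing by $\Gamma$ gives $X\cong B\times^\Gamma F$.

(3) If all $\delta_S=0$, then $r=0$, and the map $B\to A$ of (2) is an isogeny of abelian varieties.

Conversely, let $A'\to A$ be an isogeny with kernel $\Phi$, and suppose that $(X',\Delta')=A'\times_A(X,\Delta)$ is a product over $A'$. Then the largest abelian subvariety $B'$ of the semi-abelian variety $\aut^0(X',\Delta')$ maps onto $A'$. The group $\Phi$ acts on $B'$ by conjugation, and $B'\to A'$ is $\Phi$-invariant. So the image of the norm map $b\mapsto\prod_{\varphi\in\Phi}\varphi b\varphi^{-1}$ is an abelian variety which commutes with $\Phi$ and maps onto $A'$. It acts on $(X,\Delta)$, transitively on $A$. Its image in $G$ is an abelian variety, necessarily of dimension $q$. By (1) and (2), all $\delta_S\equiv0$ and $r=0$.
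\end{proof}

\begin{proof}[Proof of Theorem \ref{group}]
We have seen that $\bar G\to A_0$ is an isogeny, so (1) follows from Theorem \ref{main}. Statement (2) is Theorem \ref{torus}.

For (3), apply Lemma \ref{orbit} to the action of $\bar G$ on $S$, with $P=L-f^*\mu(S)$ and $M=D_i$. Since $\mu_P(S)=0$, we have $P^{\bar G}=0$, and hence $\pi^*\nu_{S,i}=D_i^{\bar G}$. The $\Q$-line bundle $\oo_X(D_i)$ is $G$-linearized, and $T$ acts on it along $S$ by the character $w_{S,i}$. Therefore $D_i^{\bar G}=\varepsilon(w_{S,i})$.
\end{proof}

\section{Some examples}
\begin{exam}\label{bundles}
Let $M$ be a line bundle on an abelian variety $A$, and let $X=\PP(\oo_A\oplus M)$. Let $\Delta=D_0+D_\infty$ be the sum of the two standard sections, with normal bundles $M$ and $M^{-1}$. For $L=D_0+f^*H$ with $H$ sufficiently ample,
$$
\mu(D_0)=H+M,\qquad\mu(D_\infty)=H,\qquad\mu(X)=H+\tfrac12M.
$$
So the classes $\delta_S$ are $\pm\frac12M$. The only edge is the link $X$, and $\dim\Lambda=1$. Hence $A_0=K(M)$ and $\dim G=\dim K(M)+1$. The fibration is homogeneous exactly when $M\equiv0$, and splits after an \'etale cover exactly when $M$ is torsion. For elliptic curves this recovers \cite[Examples 5.2 and 5.3]{xu}.

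Any abelian subvariety is $K(M)$ for the pull-back $M$ of an ample bundle on the quotient. For the fibre product of the pairs given by $M_1,\dots,M_r\in\pic^0(A)$, the classes $\delta_S$ are $\frac12\sum\pm M_j$. Taking the $M_j$ independent shows that every value of $r$ occurs.
\end{exam}

\begin{exam}
If there is only one minimal stratum $S$, then $\delta_S$ is nef by Theorem \ref{nef} and \eqref{shift}. Theorem \ref{result} (1) then says that $\mu(X)\geq\mu(S)$, with numerical equality exactly when $f$ is homogeneous.

Here is a strict case, which is a variant of \cite[Proposition 4.1]{bfpt}. Let $C\subset\PP^2$ be a smooth cubic. Let $X$ be the blow-up of $\PP^2\times C$ along the diagonal of $C\times C$, with exceptional divisor $E$, and let $\Delta=S$ be the strict transform of $C\times C$. Denote by $h$ the class of a line. By \eqref{shift}, we may compute $\delta_S$ with the $f$-ample divisor $L=2h-E$. We have $L^3=-9$ and $L^2\cdot S=-12$, and the degrees on the fibres are $3$ and $5$. Hence
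$$
\deg\delta_S=-1+\tfrac65=\tfrac15.
$$
Thus $A_0=0$, although every fibre of $f$ is the Hirzebruch surface $\mathbf F_1$. Condition (B1) gives $\Lambda=0$, so $G$ is trivial.
\end{exam}

\begin{exam}
Let $X$ be a smooth rational surface, and let $\Delta=D_1+\dots+D_b$ be an anticanonical cycle of rational curves, with $b\geq3$. The minimal strata are the nodes $S_j=D_j\cap D_{j+1}$, and each $D_j$ is a link. Put $a_j=w_{S_{j-1},D_j}$ and $Z=\sum a_jD_j$. Condition (B2) amounts to $Z\cdot D_j=0$ for all $j$, and (B3) to $Z\cdot L=0$. By the Hodge index theorem, $\Lambda$ is the space of linear relations among the classes of the $D_j$. This agrees with the description of the automorphisms of such pairs in \cite[Section 2]{ghk}.

If $\Delta$ is a fibre of a rational elliptic surface, then $Z=\Delta$ satisfies (B2), while $\Lambda=0$. So condition (B3) cannot be dropped.
\end{exam}

\end{document}
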